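\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\bF}{\mathbf F}
\newcommand{\Sg}{\mathcal S}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Gaskets with interior]{Gaskets with interior:\\ below the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sg_\la$ be the attractor of three planar homotheties with ratio $\la$ and non-collinear centres. Broomhead, Montaldi and Sidorov proved that for $\la=(\sqrt5-1)/2$ it is a totally self-similar set of zero area. They conjectured that its interior is empty for all smaller $\la$.

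We disprove this conjecture. We show that the reciprocal of a Pisot number is a limit of intervals of parameters on which $\Sg_\la$ has nonempty interior if and only if it exceeds $1/\sqrt3$. In particular, such intervals accumulate at the golden ratio from both sides. Interior, previously known for no $\la$ below $0.6439$, occurs below $0.5788$. It cannot occur below $1/\sqrt3=0.5773\ldots$
\end{abstract}

\maketitle

\section*{Introduction and Summary}

Take three non-collinear points $\mathbf p_0,\mathbf p_1,\mathbf p_2$ in the plane, and let $\Sg_\la$ be the attractor of the maps $\mathbf x\mapsto\la\mathbf x+(1-\la)\mathbf p_i$. It is the Sierpi\'nski sieve for $\la=1/2$ and a full triangle for $\la\ge2/3$. In between it has both holes and overlaps.

The main theorem of Broomhead, Montaldi and Sidorov \cite{BMS} says that in this range $\Sg_\la$ is totally self-similar exactly when $\la$ is a multinacci number. It then has zero area, and its dimension can be computed. The largest of these parameters is $\om_2=(\sqrt5-1)/2$, and the \emph{golden gasket} $\Sg_{\om_2}$ has dimension $1.93\ldots$ The same paper shows that $\Sg_\la$ has zero area for $\la<1/\sqrt3$ and nonempty interior for $\la\ge\la_*\approx0.6478$. It conjectures that $\om_2$ is the threshold: the interior should be nonempty on $(\om_2,2/3)$ and empty on $(1/\sqrt3,\om_2)$.

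Dimension and area are now understood for typical $\la$. After the work of Jordan \cite{Jo}, Jordan and Pollicott \cite{JP} and Hochman \cite{Ho}, Shmerkin and Solomyak \cite[Section~4]{SS16} proved that $\Sg_\la$ has positive area for all $\la>1/\sqrt3$ outside a set of dimension zero. This does not settle the conjecture, since a planar self-similar set can have positive area and no interior \cite{CJPPS}. On the interior itself, the closest work is that of Hasselblatt and Plante \cite{HP,Pl}. They extended the geometric method of \cite{BMS} to several intervals, the lowest being $[0.6439,0.6441]$. We know of no earlier result for smaller $\la$.

We show that near the golden gasket much more is lost than total self-similarity, and that $\om_2$ is not a threshold.

\begin{mainthm}
Let $\theta<\sqrt3$ be a Pisot number and $\al=1/\theta$. Every nonempty open interval $I\subset\BR$ contains a nonempty open interval $I'$ such that
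\[
\Sg_\la\ \text{has nonempty interior for all}\ \la\in\al+\al^NI'
\]
and all $N$ in some infinite arithmetic progression.
\end{mainthm}

Let $\mathcal O$ be the largest open set of parameters on which $\Sg_\la$ has nonempty interior.

\begin{maincor}
\begin{enumerate}
\item The reciprocal of a Pisot number belongs to the closure of $\mathcal O$ if and only if it exceeds $1/\sqrt3$. In that case $\mathcal O$ has positive lower density on each side of it.
\item In particular, $\mathcal O$ accumulates at $\om_2$ from both sides, and the second half of the conjecture in \cite{BMS} is false.
\item $0.5773<\inf\mathcal O<0.5788$.
\end{enumerate}
\end{maincor}

One would like to know that $\mathcal O$ is dense in $(1/\sqrt3,1)$, or even has full measure there. We do not prove this; see Section~\ref{sec:final}.

The idea is as follows. At $\la=\al$ many words of digits have the same value, and the choice between them is wasted. At $\la=\al+s\al^N$ these words differ by an amount that becomes visible $N$ places later, so the wasted choices return as additional digits. For suitable $s$ the enlarged set of digits represents most numbers. Here we combine Hochman's theorem with Fourier decay, in the manner of Shmerkin \cite{Sh} and of \cite{SS16}. To pass from most numbers to all, we vary the target by a translation which is almost uniformly distributed but costs very few digits. Random translations play a similar part in the work of Moreira and Yoccoz \cite{MY}, who have many parameters to perturb. Having only one, we write the translations into its expansion.

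Section~\ref{sec:digits} collects facts about Pisot numbers. Section~\ref{sec:clusters} recovers the dimension lost to exact overlaps, and Section~\ref{sec:most} shows that most points can be represented. We choose $\la$ in Section~\ref{sec:switches} and finish the proofs in Section~\ref{sec:proof}. Section~\ref{sec:final} lists what remains open.

\section{Digits and Pisot numbers}\label{sec:digits}

Identify the plane with $\BC$, and put $e_1=1$, $e_2=(1+\sqrt{-3})/2$ and $\Sigma=\{0,e_1,e_2\}$. After an affine change of coordinates,
\[
\Sg_\la=\Bigl\{\sum_{p\ge0}w_p\la^p: w_p\in\Sigma\Bigr\}.
\]
The case $\al>2/3$ is trivial, so from now on $3/2<\theta<\sqrt3$. We shall choose a succession of integers
\[
h,\quad n,\quad k,\quad m,\quad T=m^4,\quad N_1,\dots,N_{J+1},\quad N.
\]
The constants $c,C$ and those implied by $O(\cdot)$ may depend on what has already been fixed, but not on the parameter being chosen or on later ones.

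Let $d$ be the degree of $\theta$. Its norm has modulus less than $2$, so $\theta$ is a unit and $\BZ[\theta]=\BZ[\al]$. Put
\[
\Ga=\BZ[\al]e_1+\BZ[\al]e_2 .
\]
For $z\in\Ga$, let $\|z\|$ be the largest modulus of the images of its two coordinates under the non-identity embeddings of $\mathbb Q(\al)$. There is $q<1$ such that
\begin{equation}\label{eq:conj}
\|\theta^jz\|\le q^j\|z\|,\qquad \|\al^jz\|\le C^j\|z\|\qquad(j\ge0).
\end{equation}
The next lemma is standard; part (a) goes back to Garsia \cite{Ga}.

\begin{lemma}\label{lem:pisot}
\begin{enumerate}
\item[(a)] If $z\in\Ga$ is nonzero, then $|z|\ge c\|z\|^{1-d}$.
\item[(b)] There is $C_0$ such that for every $y\in\BC$ and $j\in\BZ$, some $z\in\Ga$ satisfies $|y-z|\le C_0\al^j$ and $\|\theta^jz\|\le C_0$. If $y$ is real, one can take $z\in\BZ[\al]$.
\item[(c)] For each $n\ge1$ there is $K$ such that every $z\in\BZ[\al]$ with $|z|,\|z\|\le2^R$, $R\ge1$, has the form
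\[
z=\sum_{|i|\le KR}\ \sum_{0\le l<d}c_{il}\,\al^{in+l},\qquad c_{il}\in\BZ,\quad |c_{il}|\le K.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because a nonzero algebraic integer has norm of modulus at least $1$. The embeddings identify $\BZ[\al]$ with a lattice in $\BR\times\BR^{d-1}$, the first factor corresponding to the identity. For (b) with $y$ real, let $\theta^jz$ be a lattice point nearest to $(\theta^jy,0)$. For complex $y$, do this in each coordinate.

For (c), let $z_i$ be a lattice point nearest to $(\theta^{in}z,0)$. Then $z_i=0$ for $i\le-CR$, and by \eqref{eq:conj}, $z_i=\theta^{in}z$ for $i\ge CR$. Hence
\[
z=\sum_i\al^{in}(z_i-\theta^nz_{i-1}),
\]
with nonzero terms only for $|i|=O(R)$. The lattice points $z_i-\theta^nz_{i-1}$ are bounded, so they are bounded integer combinations of $1,\al,\dots,\al^{d-1}$.
\end{proof}

We shall use the following fact from \cite{SS06}: the smallest positive double zero of a nonzero power series with coefficients $0,\pm1$ is $0.66847\ldots$ Thus
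\begin{equation}\label{eq:simple}
\text{no nonzero polynomial with coefficients $0,\pm1$ has a double zero at $\al$.}
\end{equation}
By Lemma~\ref{lem:pisot}(a), the $2^j$ subsums of $\sum_{p<j}\al^p$ take only $O(\theta^j)$ values. So there is a nonzero polynomial $Q$ with coefficients $0,\pm1$ and $Q(\al)=0$. Fix one, and put
\[
\la_N(s)=\al+s\al^N/Q'(\al).
\]
If $s$ is bounded and $N\to\infty$, then $(\la_N(s)/\al)^N\to1$. Hence, for every polynomial $D$ vanishing at $\al$,
\begin{equation}\label{eq:limit}
\la_N(s)^{-N}D(\la_N(s))\longrightarrow s\,D'(\al)/Q'(\al),
\end{equation}
uniformly on bounded sets of $s$.

It suffices to prove the Main Theorem with $\la_N(I')$ in place of $\al+\al^NI'$. Since $\la_N(s)=\la_{N-j}(\al^js)$, we may also assume that $|s|<\al^{\deg Q+1}$ on $I$. By truncating a greedy expansion, we find a polynomial $U_0$ with coefficients $0,\pm1$, divisible by $x^{\deg Q+1}$, such that $U_0(\al)\in I$. Fix an integer $h>\max(d,\deg Q,\deg U_0)$.

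\section{Clusters}\label{sec:clusters}

Let $n$ be large and write $\rho=\al^n$. A position $p\in\BZ$ is \emph{reserved} if its residue modulo $n$ lies in $[0,6h)$, and \emph{free} otherwise. For a multiple $k$ of $n$, a \emph{word} of length $k$ is a polynomial $w(x)=\sum_{0\le p<k}w_px^p$ with $w_p\in\Sigma$ and $w_p=0$ at reserved positions.

\begin{Def}
A \emph{cluster} is a set $F$ of words of the same length, with a marked element $w_F$, such that all $w\in F$ have the same value $a(F)=w(\al)$ and satisfy
\[
b_F(w):=(w-w_F)'(\al)/Q'(\al)\in\Ga .
\]
\end{Def}

The numbers $|a(F)|$ and $|b_F(w)|$ have a bound $C_1$ independent of $n$ and of the length. Put $K_1=4C_1+1$.

\begin{lemma}\label{lem:family}
For all large $n$ there is a family $\A$ of clusters of length $n$, all of the same cardinality $M$, with the following properties. The numbers $a(F)$, $F\in\A$, are $K_1\rho$-separated. For each $F\in\A$, so are the numbers $b_F(w)$, $w\in F$. Finally,
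\[
2\le|\A|<\rho^{-2}<|\A|M .
\]
\end{lemma}

\begin{proof}
Divide the $3^{n-6h}$ words into classes according to their value at $\al$. By \eqref{eq:conj} and Lemma~\ref{lem:pisot}(a), these values are $c\rho$-separated. Let $w\ne\tilde w$ be in the same class. The coordinates of $w-\tilde w$ have coefficients $0,\pm1$, so $(w-\tilde w)'(\al)\ne0$ by \eqref{eq:simple}. Since $\|\theta^n(w-\tilde w)'(\al)\|=O(n)$, we get $|(w-\tilde w)'(\al)|\ge cn^{1-d}\rho$.

The index of $Q'(\al)\Ga$ in $\Ga$ is finite. Each class therefore contains a cluster with $K_1\rho$-separated values of $b_F$ which makes up a proportion at least $cn^{2-2d}$ of it. For some power of two $M$, the clusters of size in $[M,2M)$ contain a proportion at least $c/n$ of the surviving words. Trim these to size $M$, and keep a fixed proportion of them whose values $a(F)$ are $K_1\rho$-separated. Then $|\A|M\ge cn^{1-2d}3^n$. This exceeds $\rho^{-2}$ for large $n$, because $\theta^2<3$.

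A $K_1\rho$-separated subset of $B(0,C_1)$ has at most $(1+2C_1/(K_1\rho))^2<\rho^{-2}$ points. So both $|\A|$ and $M$ are less than $\rho^{-2}$, and hence $|\A|\ge2$.
\end{proof}

Fix such an $n>6h$, so large that $\rho<1/3$ and $[U_0(\al),U_0(\al)+2\rho]\subset I$. Let $u_1,u_2,\dots$ be independent and uniform in $\{0,1\}$, and put
\[
U(x)=U_0(x)+\sum_{i\ge1}u_ix^{in},\qquad \si=U(\al)\in I .
\]
Then
\begin{equation}\label{eq:frost}
\si\ \text{falls in any given interval of length $\rho^j$ with probability}\ O(2^{-j}).
\end{equation}

We need the following case of \cite[Theorem~1.5]{Ho}; see also the comment after that theorem. The dimension of a measure means its lower Hausdorff dimension.

\begin{thm}[Hochman]\label{thm:hochman}
Consider a finite system of contracting similarities of $\BR^D$ with a common linear part, which preserves no proper affine subspace. Suppose that for some $t>0$ and all large $j$, the translation parts of the $j$-fold compositions are $t^j$-separated. Let $\mu$ be the self-similar measure with equal weights. If $\dim\mu$ is less than both $D$ and the similarity dimension, then there is a subspace $V$ with $0<\dim V<D$, invariant under the linear part, such that $\mu$-almost all conditional measures of $\mu$ on the translates of $V$ have dimension $\dim V$.
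\end{thm}

\begin{prop}\label{prop:dim}
For almost every $\si$ and every $\e>0$, there are arbitrarily large multiples $k$ of $n$ with the following property. There is a nonempty family $\F$ of clusters of length $k$ such that, for each $F\in\F$, the set
\[
\{a(F')+\si b_F(w): F'\in\F,\ w\in F\}
\]
carries a probability measure $\nu_F$ with $\nu_F(B(y,\al^k))\le\al^{(2-\e)k}$ for all $y\in\BC$.
\end{prop}

\begin{proof}
As in \cite[Section~4]{SS16}, we exploit the rotation $\zeta=e_2^2$ of order three. Let $F_j,F_j'$ ($j\ge0$) be independent and uniform in $\A$, and let $w_j$ be uniform in $F_j$. Put
\[
Y=\sum_{j\ge0}(\zeta\rho)^j\bigl(a(F_j')+\si b_{F_j}(w_j)\bigr),\qquad
Z=\sum_{j\ge0}(\zeta\rho)^ja(F_j).
\]
The law $\mu$ of $(Y,Z)$ is a self-similar measure on $\BC^2$, for $|\A|^2M$ maps with linear part $\zeta\rho$. Real subspaces invariant under $\zeta$ are complex. Since $|\A|\ge2$, the differences of the translation parts span $\BC^2$ over $\BC$, so no proper affine subspace is preserved.

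Consider two distinct $j$-fold compositions. If their strings $(F_i)$ differ, then by the choice of $K_1$ their translation parts differ by at least $\rho^j$ in the second coordinate. Otherwise the first coordinates differ by $A+\si B$, where $A,B$ do not depend on $\si$. They are not both zero, and each is either zero or of modulus at least $\rho^j$. There are at most $C^j$ pairs of compositions. By \eqref{eq:frost} and the Borel--Cantelli lemma, the separation hypothesis holds for almost every $\si$, with $t$ a high power of $\rho$.

The variable $Z$ determines $(F_j)$, and takes values in a self-similar set of dimension $D_0=\log|\A|/\log(1/\rho)<2$. Thus $\dim\mu\le2+D_0<4$, while the similarity dimension exceeds $2+D_0$ by Lemma~\ref{lem:family}. Theorem~\ref{thm:hochman} provides a complex line $V$. If $V\ne\BC\times\{0\}$, the second coordinate is injective on each translate of $V$, and the conditional measures have dimension at most $D_0<2$. So $V=\BC\times\{0\}$. In other words, the law $\nu^*$ of $Y$ given $(F_j)$ almost surely has dimension $2$. Hence, almost surely, $\nu^*(B(Y,r))\le r^{2-\e/2}$ for all small $r$.

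Let $Y_k$ be the sum of the first $k/n$ terms of $Y$, and let $\nu'$ be its law given the string $(F_j)_{j<k/n}$. Since $|Y-Y_k|=O(\al^k)$, the event
\begin{equation}\label{eq:event}
\nu'(B(Y_k,2\al^k))\le\tfrac12\al^{(2-\e)k}
\end{equation}
has probability tending to $1$. Let $\mathcal G$ be the set of strings given which its probability is at least $3/4$. For large $k$, at least $3/4$ of all strings lie in $\mathcal G$. So, given a string in $\mathcal G$, with probability at least $1/2$ both \eqref{eq:event} holds and $(F_j')_{j<k/n}\in\mathcal G$. Conditioned on this, the law of $Y_k$ gives mass at most $\al^{(2-\e)k}$ to every disc of radius $\al^k$.

It remains to turn strings into clusters. The map $z\mapsto\zeta z+1$ permutes $\Sigma$, and $\zeta\Ga=\Ga$. Apply the $j$th iterate of this map to the free digits of the words of $F_j$, and concatenate the results over $j<k/n$. We obtain a cluster $F$ of length $k$ with
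\[
a(F)=\sum_{j<k/n}(\zeta\rho)^ja(F_j)+\mathrm{const},\qquad b_F(w)=\sum_{j<k/n}(\zeta\rho)^jb_{F_j}(w_j),
\]
where the constant does not depend on the string. Let $\F$ consist of the clusters coming from $\mathcal G$, and translate the conditioned laws by this constant.
\end{proof}

\section{Representing most points}\label{sec:most}

The reserved positions will provide digits from the four-point set
\[
\C=\{c^{(1)}e_1+c^{(2)}\al^{3h}e_2: c^{(1)},c^{(2)}\in\{0,1\}\}.
\]
For a multiple $m$ of $n$, let $\eta_m$ be the law of $\sum_{i<m/n}\rho^i(\al^hc_i+\si\al^{2h}c_i')$, where the $c_i,c_i'$ are independent and uniform in $\C$. The next lemma is an instance of the Erd\H os--Kahane argument; compare \cite[Section~2]{SS16}.

\begin{lemma}\label{lem:fourier}
For almost every $\si$ there are $\delta\in(0,1)$ and $C$ such that, for all $m$,
\[
|\widehat{\eta_m}(\xi)|\le C|\xi|^{-\delta}\qquad\text{whenever}\quad1\le|\xi|\le\theta^{(1+\delta)m}.
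\]
\end{lemma}

\begin{proof}
Put $\si'=\al^h\si$, so that $|\si'|<1$. Let $X_j$ be the set of real $t$ with $|t|<\rho^{-j-1}$ for which fewer than $\kappa j$ of the numbers $\rho^it$, $0\le i\le j$, are at distance at least $\rho/4$ from $\BZ$. Let $L_i$ be the integer nearest to $\rho^it$. There are $O(1)$ possibilities for $L_j$, and $O(1)$ for $L_{i-1}$ given $L_i$. There is just one for $L_{i-1}$ if both $\rho^it$ and $\rho^{i-1}t$ are within $\rho/4$ of $\BZ$. Consequently, if $\kappa>0$ is small enough, $L_0$ takes $O(2^{j/4})$ values on $X_j$.

Suppose that $t,\si't\in X_j$ for some $t$ with $|t|\ge\rho^{-j}$. Then $\si'$ is within $O(\rho^j)$ of one of $O(2^{j/2})$ fractions. By \eqref{eq:frost}, almost surely this happens for only finitely many $j$.

For one of $e=e_1$ and $e=\al^{3h}e_2$, the number $t=\al^h\langle\xi,e\rangle$ satisfies $c|\xi|\le|t|\le|\xi|$. Moreover,
\[
|\widehat{\eta_m}(\xi)|\le\prod_{i<m/n}|\cos(\pi\rho^it)\cos(\pi\rho^i\si't)|.
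\]
Let $\rho^{-j}\le|t|<\rho^{-j-1}$ with $j$ large. At least $\kappa j$ indices $i\le j$ give a factor at most $\cos(\pi\rho/4)$. If $|\xi|\le\theta^{(1+\delta)m}$, at most $\delta j+1$ of these indices are missing from the product. The lemma follows for small $\delta$.
\end{proof}

Fix a value of $\si$ for which Proposition~\ref{prop:dim} and Lemma~\ref{lem:fourier} hold. Apply the proposition with $\e=\delta/4$ and a large $k$, specified in the next proof. Let $m$ be a large multiple of $k$, let $U_m$ be the part of $U$ of degree at most $2m$, and put
\[
\si_m=U_m(\al)\in I\cap\BZ[\al],\qquad \ell=\al^{\delta m/8}.
\]
A \emph{list of length $L$}, where $k$ divides $L$, is a sequence $\bF=(F_i)_{i<L/k}$ in $\F$. We write $V(\bF)\subset\Ga$ for the set of all sums
\begin{equation}\label{eq:V}
\sum_{i<L/k}\al^{ik}\bigl(a(F_i')+\si_mb_{F_i}(w_i)\bigr)+\sum_{i<L/n}\rho^i\bigl(\al^hc_i+\si_m\al^{2h}c_i'\bigr)
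\end{equation}
with $F_i'\in\F$, $w_i\in F_i$ and $c_i,c_i'\in\C$. All the estimates below are uniform in the list.

\begin{lemma}\label{lem:onestep}
For every list $\bF$ of length $m$ there is a point $o(\bF)=O(1)$ such that the points of $B(o(\bF),\ell)$ at distance more than $\ell\al^m/50$ from $V(\bF)$ form a set of area $O(\ell^{2+\delta/8})$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $\sum_{i<m/k}\al^{ik}Y_i$, where the $Y_i$ are independent with laws $\nu_{F_i}$. Suppose this sum is within $\al^{jk}$ of $y$, where $j\le m/k$. Then each $Y_i$ with $i<j$ lies in a disc of radius $O(\al^k)$ determined by $y,Y_0,\dots,Y_{i-1}$. So
\[
\nu(B(y,\al^{jk}))\le(C\al^{(2-\e)k})^j,
\]
with $C$ independent of $k$. We take $k$ so large that $C\le\al^{-\e k}$. With $k$ now fixed, $\nu(B(y,r))=O(r^{2-\delta/2})$ for $r\ge\al^m$. The standard bound $\int_{|\xi|\le X}|\hat\nu|^2\le CX^2\sup_y\nu(B(y,1/X))$ gives
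\[
\int_{|\xi|\le X}|\hat\nu|^2=O(X^\delta)\qquad\text{for}\quad1\le X\le X_1:=\theta^m\ell^{-2}=\theta^{(1+\delta/4)m}.
\]
Put $\mu=\nu*\eta_m$. Summing over dyadic annuli and using Lemma~\ref{lem:fourier}, we obtain
\begin{equation}\label{eq:tail}
\int_{X\le|\xi|\le X_1}|\hat\mu|^2=O(X^{-\delta}).
\end{equation}

Let $\phi$ be a smooth probability density supported in $B(0,2)$ and positive on the closed unit disc. Write $\phi_r=r^{-2}\phi(\cdot/r)$ and $r_0=\ell\al^m/200$. Then
\[
\|\mu*\phi_\ell-\mu*\phi_{r_0}\|_{L^2}^2=\int|\hat\mu(\xi)|^2\,|\hat\phi(\ell\xi)-\hat\phi(r_0\xi)|^2\,d\xi .
\]
On $|\xi|\le\ell^{-1/4}$ the difference is $O(\ell|\xi|)$, so this region contributes $O(\ell)$. The region $\ell^{-1/4}\le|\xi|\le X_1$ contributes $O(\ell^{\delta/4})$, by \eqref{eq:tail}. The rest contributes $O(\ell)$, because $\hat\phi$ decays rapidly, $r_0X_1=1/(200\ell)$, and $r_0$ is comparable to a fixed power of $\ell$. The supports are bounded, so the $L^1$ norm of $\mu*\phi_\ell-\mu*\phi_{r_0}$ is $O(\ell^{\delta/8})$.

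Let $H$ be the set of points at distance more than $\ell\al^m/50$ from $V(\bF)$. The support of $\mu$ is within $O(\al^{2m})$ of $V(\bF)$, so $\mu*\phi_{r_0}$ vanishes on $H$ when $m$ is large. Hence
\[
\int\ell^{-2}\operatorname{area}(H\cap B(y,\ell))\,d\mu(y)\le C\int_H\mu*\phi_\ell=O(\ell^{\delta/8}),
\]
and some point of the support of $\mu$ will serve as $o(\bF)$.
\end{proof}

The proportion of exceptional points is exponentially small in $m$, so we can afford to iterate polynomially many times. Put
\[
T=m^4,\qquad G=\{g\in\Ga:|g|,\|g\|\le2^{Am}\},
\]
where $A$ is a large constant independent of $m$.

\begin{lemma}\label{lem:chain}
Fix $R>0$. For every list $\bF$ of length $T$, the points of $B(0,R)$ at distance more than $\al^T$ from $G+V(\bF)$ form a set of area $O(m^3\ell^{\delta/8})$.
\end{lemma}

\begin{proof}
Cut $\bF$ into lists $\bF^0,\dots,\bF^{m^3-1}$ of length $m$, so that $V(\bF)=\sum_j\al^{jm}V(\bF^j)$. Put $o_j=o(\bF^j)$ and $o_{m^3}=0$. The squares of \emph{generation} $j$ are those of a grid with side $\ell\al^{jm}/2$. Call such a square \emph{reached} if it lies in
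\[
v+\al^{jm}B(o_j,0.9\ell)\qquad\text{for some}\quad v\in G+\sum_{i<j}\al^{im}V(\bF^i).
\]
By \eqref{eq:conj} and Lemma~\ref{lem:pisot}(b) with $j=m$, every square of generation $0$ meeting $B(0,R)$ is reached, provided $A$ is large.

Let $P$ be a square of generation $j<m^3$ reached by means of $v$, and put
\[
\psi(y)=\al^{-jm}(y-v)-\al^mo_{j+1}.
\]
Then $\psi(P)\subset B(o_j,\ell)$. Let $P'\subset P$ be a square of generation $j+1$. The diameter of $\psi(P')$ is less than $0.71\ell\al^m$. So if $\psi(P')$ has a point within $\ell\al^m/50$ of some $v'\in V(\bF^j)$, then $P'$ is reached by means of $v+\al^{jm}v'$. By Lemma~\ref{lem:onestep}, the unreached squares $P'\subset P$ occupy a proportion $O(\ell^{\delta/8})$ of $P$. The squares crossing the boundary of $P$ occupy a proportion $O(\al^m)$, which is smaller.

After $m^3$ generations we have therefore lost area $O(m^3\ell^{\delta/8})$. Reached squares of the last generation lie within $\al^T$ of $G+V(\bF)$.
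\end{proof}

The Pisot property now turns approximation into equality. Put
\[
W(\bF)=G+V(\bF)+\al^TG .
\]
By Lemma~\ref{lem:pisot}(b), we can fix $t_1,\dots,t_T\in\BZ[\al]$ with $|t_l-2^{-l}|\le C_0\al^T$ and $\|\theta^Tt_l\|\le C_0$.

\begin{prop}\label{prop:exact}
The following holds for all large $m$. Let $\bF$ be a list of length $T$, and let $z\in\Ga$ satisfy $|z|\le3C_0+1$ and $\|\theta^Tz\|\le C_0$. If $\e_1,\dots,\e_T$ are independent and uniform in $\C$, then
\[
\mathbb P\Bigl(z-\sum_{l=1}^Tt_l\e_l\notin W(\bF)\Bigr)\le\frac1{4(T+1)} .
\]
\end{prop}

\begin{proof}
Extend $(\e_l)$ to an infinite independent sequence. The sum $\sum_{l\ge1}2^{-l}\e_l$ is uniformly distributed on a fixed parallelogram, and it differs from $r=\sum_{l\le T}t_l\e_l$ by $O(T\al^T)$. By Lemma~\ref{lem:chain}, outside an event of probability $O(m^3\ell^{\delta/8})=o(1/T)$ there are $g\in G$ and $v\in V(\bF)$ such that
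\[
g'=\theta^T(z-r-g-v)\in\Ga\quad\text{satisfies}\quad|g'|=O(T).
\]
We have $\|\theta^Tr\|=O(T)$ and $\|\theta^Tg\|\le q^T2^{Am}\le1$. Also $\|\si_m\|\le C^m$, so \eqref{eq:conj} and \eqref{eq:V} give $\|\theta^Tv\|=O(C^m)$, with $C$ independent of $A$. Hence $g'\in G$ if $A$ is large, and $z-r=g+v+\al^Tg'\in W(\bF)$.
\end{proof}

\section{Switches and the choice of $\la$}\label{sec:switches}

We now choose $\la$ so that all the terms of $W(\bF)$, and the translations $t_l\e_l$, can be produced with digits from $\Sigma$. We regard a sequence of digits as a Laurent series $\sum w_px^p$, allowing finitely many negative positions.

\begin{Def}
A \emph{switch} is a Laurent polynomial $\Pi$ with coefficients $0,\pm1$ whose exponents have residues in $[0,3h)$ modulo $n$. To \emph{set} it to $c^{(1)}e_1+c^{(2)}\al^{3h}e_2\in\C$ is to add
\[
\Pi(x)\bigl(c^{(1)}e_1+c^{(2)}x^{3h}e_2\bigr)
\]
to the series of digits.
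\end{Def}

A switch affects only reserved positions. Where $\Pi$ has coefficient $1$ at $x^p$, let the positions $p$ and $p+3h$ initially carry $0$. Where it has coefficient $-1$, let them carry $e_1$ and $e_2$ respectively. Call these the \emph{default} digits. Starting from them, switches with disjoint supports can be set independently, and all digits remain in $\Sigma$.

Apply Lemma~\ref{lem:pisot}(c) to coordinates in the basis $e_1,\al^{3h}e_2$, and repeat each monomial $K$ times with each sign. This gives $J=O(m)$ signs $\chi_i$ and integers $p_i$, with residues in $[0,d)$ modulo $n$, such that
\begin{equation}\label{eq:guard}
G+\al^TG\subset\Bigl\{\sum_{i=1}^J\chi_i\al^{p_i}c_i'':c_i''\in\C\Bigr\}.
\end{equation}
Put $\chi_{J+1}=1$ and $p_{J+1}=0$. Given positive integers $N_1,\dots,N_{J+1}$ and a positive multiple $N$ of $T$, define
\[
\Pi_i(x)=x^{-N}Q(x)-U_m(x)-\sum_{1\le l<i}x^{N_l},\qquad
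\Pi_{i,j}(x)=\chi_i\,x^{jT+p_i-N_i}\,\Pi_i(x),
\]
for $1\le i\le J+1$ and $j\ge0$.

\begin{lemma}\label{lem:schedule}
For large $m$, the residues of $N_1,\dots,N_{J+1}$ modulo $T$ can be chosen so that the $\Pi_{i,j}$ are switches with disjoint supports, and all their exponents have residues in $[0,h)$ modulo $n$.
\end{lemma}

\begin{proof}
We choose the $N_i$ in turn, with $N_i\equiv p_i\pmod n$. Then all the exponents have residues in $[0,h)$ modulo $n$. The exponents of $\Pi_1$ are distinct modulo $T$, because those of $U_m$ lie in $(\deg Q,2m]$.

When we come to $N_i$, the polynomial $\Pi_i$ is already known modulo $x^T-1$, and it has $O(m)$ terms. We require two things modulo $T$. First, $N_i$ must differ from the exponents of $\Pi_i$. Second, the support of $\Pi_{i,0}$ must avoid the $O(m^2)$ exponents of the $\Pi_{l,0}$ with $l<i$. These conditions exclude $O(m^3)$ of the $m^4/n$ available residues.
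\end{proof}

Fix $m$ so that Proposition~\ref{prop:exact} and Lemma~\ref{lem:schedule} hold, and fix these residues.

The digits will be built in stages $j=0,1,2,\dots$ At each stage we choose a list of length $T$. We write $\bF_j=(F_i)_{i<T/k}$ for the list that was chosen at stage $j-N/T$. Stage $j$ consists of the following moves.

\begin{enumerate}
\item[(M1)] Choose a list $(F_i')_{i<T/k}$ and add $\sum_ix^{jT+ik}w_{F_i'}$.
\item[(M2)] Choose $w_i\in F_i$ and add $\sum_ix^{jT-N+ik}(w_i-w_{F_i})$. This replaces the marked words written at stage $j-N/T$.
\item[(M3)] For $0\le i<T/n$, set the switches $x^{jT+in+h}$ and $x^{jT-N+in+2h}Q(x)$ to $c_i$ and $c_i'$.
\item[(M4)] For $1\le i\le J$, set $\Pi_{i,j}$ to $c_i''$.
\item[(M5)] Set $\Pi_{J+1,j}$ to $\e_j\in\C$.
\end{enumerate}

The switches used in all the stages have disjoint supports. The initial series consists of their default digits, together with the result of a fixed move (M1) for each $j$ with $-N/T\le j<0$. All its other digits are $0$. Thus the digits stay in $\Sigma$, each position is altered at most twice, and there is $p_0\ge0$ such that no position below $-p_0$ is used.

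The \emph{nominal value} of the moves (M1)--(M4) is the sum \eqref{eq:V}, with $L=T$, plus $\sum_{i\le J}\chi_i\al^{p_i}c_i''$. By \eqref{eq:guard}, every element of $W(\bF_j)$ is a nominal value.

\begin{prop}\label{prop:actual}
There are $N_1,\dots,N_{J+1}$ with the prescribed residues and a nonempty open interval $I'\subset I$ with the following property. Let $N$ be a sufficiently large multiple of $T$ and $\la\in\la_N(I')$. Then any moves at stage $j$, with nominal value $v$, change the value of the series at $x=\la$ by
\begin{equation}\label{eq:actual}
\la^{jT}\Bigl(v+\sum_{l=1}^T\la^{lT}t_l\e_j+E_j\Bigr),\qquad\text{where}\quad|E_j|\le\la^{(T+1)T}.
\end{equation}
\end{prop}

\begin{proof}
Divide the change by $\la^{jT}$. The result depends on the moves and on $\bF_j$, for which there are finitely many possibilities, but not otherwise on $j$. Put $\la=\la_N(s)$ and let $N\to\infty$. By \eqref{eq:limit}, the following limits hold uniformly in $s\in I$. The contribution of (M1)--(M3) tends to the sum \eqref{eq:V} with $s$ in place of $\si_m$. The contribution of $\Pi_{i,j}$ tends to its setting multiplied by
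\begin{equation}\label{eq:switchlimit}
\chi_i\,\al^{p_i-N_i}\Bigl(s-\si_m-\sum_{l<i}\al^{N_l}\Bigr).
\end{equation}
Put
\[
\tau=\sum_{l=1}^T\al^{lT}t_l,\qquad s_*=\si_m+\sum_{l=1}^J\al^{N_l}+\al^{N_{J+1}}\tau .
\]
At $s=s_*$, the expression \eqref{eq:switchlimit} equals $\tau$ for $i=J+1$. Now let $N_1$ and all the differences $N_{i+1}-N_i$ tend to infinity. Then $s_*\to\si_m$, and for $i\le J$ the value of \eqref{eq:switchlimit} at $s_*$ tends to $\chi_i\al^{p_i}$.

We can therefore fix the $N_i$ so that $s_*\in I$ and, at $s=s_*$, the limit of $E_j$ has modulus less than $\frac12\al^{(T+1)T}$ for all possible moves. By continuity the same is true on an open interval $I'\subset I$ containing $s_*$. The proposition follows from the uniform convergence.
\end{proof}

\section{Representing all points}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Take $N$ and $\la$ as in Proposition~\ref{prop:actual}, with $N$ so large that $N>T^2$ and $(\al/\la)^T\le2$. Let $|y_0|\le1$. We shall choose the moves so as to represent $y_0$, up to one of finitely many translations.

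\smallskip\noindent\textbf{The targets.}
Put $E_j=0$ for $j<0$. Given $y_j$, use Lemma~\ref{lem:pisot}(b) to choose $z_j\in\Ga$ with $|y_j-z_j|\le C_0\al^T$ and $\|\theta^Tz_j\|\le C_0$, and put
\[
y_{j+1}=\la^{-T}(y_j-z_j)-\la^{-(T+1)T}E_{j-T}.
\]
By \eqref{eq:actual}, $|y_j|\le2C_0+1$ for all $j$. So every $z_j$ satisfies the hypotheses of Proposition~\ref{prop:exact}. Provided that all the stages are carried out, the recursion gives
\begin{equation}\label{eq:y0}
y_0=\sum_{j\ge0}\la^{jT}(z_j+E_j).
\end{equation}
The error $E_j$ is first used in the definition of $y_{j+T+1}$. Consequently, \emph{at the start of stage $j$ the targets $z_j,\dots,z_{j+T}$ are already determined}. So are the lists $\bF_j,\dots,\bF_{j+T}$, because $N/T>T$.

Introduce auxiliary elements $\e_{-T},\dots,\e_{-1}\in\C$, and put
\[
r_j=\sum_{l=1}^Tt_l\e_{j-l}.
\]
Say that stage $j$ \emph{fails} if $z_j-r_j\notin W(\bF_j)$. If it does not fail, we make moves (M1)--(M4) with nominal value $z_j-r_j$.

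\smallskip\noindent\textbf{Avoiding failure.}
We choose the $\e_j$ by the method of conditional expectations of Erd\H os and Selfridge \cite{ES}. At the start of stage $j$, for $0\le l\le T$, let $P_j(l)$ be the probability that $z_{j+l}-r_{j+l}\notin W(\bF_{j+l})$. In computing it, we keep $z_{j+l}$, $\bF_{j+l}$ and the $\e_i$ with $i<j$ fixed, and treat the $\e_i$ with $i\ge j$ as independent and uniform in $\C$. Put
\[
\beta=1+\frac1T,\qquad \Phi_j=\sum_{l=0}^T\beta^lP_j(l).
\]
Note that $\beta^T<3$. We claim that we can keep $\Phi_j\le3/4$.

If $\e_{-T},\dots,\e_{-1}$ are chosen at random, Proposition~\ref{prop:exact} shows that the mean of $\Phi_0$ is at most $3/4$. Fix a choice with $\Phi_0\le3/4$.

Suppose that $\Phi_j\le3/4$. The number $r_j$ is already determined, so $P_j(0)$ is $0$ or $1$. It must be $0$, so stage $j$ does not fail, and we make the moves (M1)--(M4). For $l<T$, the probability $P_{j+1}(l)$ depends on no choice at stage $j$ other than $\e_j$, and its mean over $\e_j$ is $P_j(l+1)$. We can therefore choose $\e_j$ in (M5) so that
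\[
\sum_{l<T}\beta^lP_{j+1}(l)\le\Phi_j/\beta .
\]
The remaining term $P_{j+1}(T)$ involves only $\e_{j+1},\dots,\e_{j+T}$, none of which has been chosen. So Proposition~\ref{prop:exact} applies to it, whatever the new target and the new list may be. Hence
\[
\Phi_{j+1}\le\frac34\cdot\frac T{T+1}+\frac3{4(T+1)}=\frac34 .
\]
This proves the claim, and no stage fails.

\smallskip\noindent\textbf{Conclusion.}
Sum \eqref{eq:actual} over $j\ge0$, with $v=z_j-r_j$. The terms containing $\e_j$ with $j\ge0$ cancel. By \eqref{eq:y0}, the total change in the value of the series is
\[
y_0-\sum_{i=1}^T\sum_{l=i}^T\la^{(l-i)T}t_l\e_{-i}.
\]
The double sum takes finitely many values, and the initial series does not depend on $y_0$. The value of the final series lies in $\la^{-p_0}\Sg_\la$. Thus the unit disc is covered by finitely many translates of the closed set $\la^{-p_0}\Sg_\la$. One of them must have nonempty interior, and hence so does $\Sg_\la$.
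\end{proof}

\begin{proof}[Proof of the Corollary]
If $\al>1/\sqrt3$, apply the Main Theorem with $I=(0,1)$ and with $I=(-1,0)$. Since $N$ runs through an arithmetic progression, the resulting intervals have positive lower density on each side of $\al$. If $\al<1/\sqrt3$, then $\Sg_\la$ has zero area for all $\la$ near $\al$, by \cite{BMS}. As $\sqrt3$ is not a Pisot number, this proves (1), and (2) is a special case.

The lower bound in (3) again comes from \cite{BMS}. For the upper bound we use a Pisot number from one of the classical families. Put $A(x)=x^3-2x^2+x-1$ and $B(x)=x^2-x+1$. Then
\[
x^6A(x)+B(x)=(x-1)P(x),\qquad P(x)=x^8-x^7-x^5-x^4-x^3-x^2-1 .
\]
The cubic $A$ has one zero outside the unit circle and two inside. On the circle,
\[
|A(x)|^2-|B(x)|^2=8(\operatorname{Re}x)^2(1-\operatorname{Re}x)\ge0 .
\]
Apply Rouch\'e's theorem to $x^6A+tB$ and let $t\nearrow1$. It follows that $P$ has at most one zero outside the closed unit disc. A zero of $P$ on the circle could only be $1$ or $\pm\sqrt{-1}$, and none of these is a zero. So the zero $\theta=1.72778\ldots$ of $P$ is a Pisot number. It is less than $\sqrt3$, and $1/\theta=0.57877\ldots$
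\end{proof}

\section{Final remarks and open questions}\label{sec:final}

\noindent\textbf{(1)} The natural replacement for the conjecture in \cite{BMS} is that $\mathcal O$ is dense in $(1/\sqrt3,1)$. Our theorem falls short of this, because the Pisot numbers form a countable closed set. The essential use of the Pisot property is in Proposition~\ref{prop:exact}. There the error left by an approximation lies in the small set $G$, and so it can be cancelled exactly. Without this, the choices at one stage would disturb the targets of the next $T$ stages, and $\Phi_j$ could not be controlled as above.

\smallskip\noindent\textbf{(2)} The first half of the conjecture, that $\Sg_\la$ has nonempty interior for \emph{every} $\la\in(\om_2,2/3)$, remains open. We have proved it on a set of positive lower density to the right of $\om_2$. Does $\mathcal O$ contain a punctured neighbourhood of $\om_2$?

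\smallskip\noindent\textbf{(3)} Since $\Sg_{\om_2}$ has zero area, having nonempty interior is not a monotone property of $\la$. Our argument says nothing about $\Sg_\al$ itself. For which Pisot numbers $\theta\in(3/2,\sqrt3)$ does $\Sg_{1/\theta}$ have nonempty interior?

\smallskip\noindent\textbf{(4)} The proof gives no bound for $k$ in Proposition~\ref{prop:dim}. So although $\mathcal O$ contains rational numbers below $\om_2$, we cannot name one. It would be interesting to have an explicit example.

\end{document}
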